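# Quantum Theory of the Polarization Threshold of Endohedral Fullerenes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state symmetry of the pseudo–Jahn–Teller model of A@C$_{60}$ is determined with the dopant motion quantized and with no adiabatic approximation. For closed shells and alkali dopants, the ground level keeps its parity at every coupling and mass, so the static threshold $g_c$ marks only a crossover. The alkali levels form parity doublets. For divalent dopants a sharp transition survives: the triplet ground level changes from $^3T_{1g}$ to $^3A_u$. For heavy dopants the transition is unique, and a stationary polarized ground state exists there. Its position tends to a value $g_*$ with $0.2272<g_*<0.2275$, below the static threshold $1/4$.

---

An atom trapped in C$_{60}$ [1] need not sit at the center of the cage. Electronic structure calculations place rare gas atoms there, but find metal atoms and their cations well off center [2–4]. The displacement polarizes the molecule, which makes endohedral fullerenes candidates for molecular ferroelectrics [5].

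Clougherty and Anderson [6] traced the displacement to pseudo–Jahn–Teller (PJT) mixing of cage orbitals. Their model has an orbital gap $\Delta$, a spring constant $k$ and a vibronic constant $V$. An off-center minimum appears when $g=V^2/k\Delta$ exceeds $g_c=1/40$ for a closed shell, or $g_c=1/2$ for an alkali dopant. This criterion concerns a dopant at rest. It does not tell whether the ground state changes at any coupling when the mass $M$ is finite, or whether a stationary ground state can be polarized.

Work on other vibronic systems points both ways. The Rabi model has a sharp transition only at infinite mass [7], and a large class of electron–phonon models has no ground-state crossing [8]. Ham's ordering of the linear $E\otimes e$ levels [9] has recently been proved at all couplings [10]. On the other hand, ground levels do cross in the $H\otimes h$ and quadratic $E\otimes e$ problems [11,12], and $s$-like and $p$-like levels compete in the PJT model of the F-center [13]. None of these results covers the Hamiltonians of Ref. [6].

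Here we settle the question for each of the three cases treated there. Let $\omega=(k/M)^{1/2}$ and $D=\Delta/\hbar\omega$, so that large $D$ means a heavy dopant. We prove the following.

1. *Closed shell.* The ground state is a nondegenerate $^1A_g$ state for all $g$ and $D$. The threshold is rounded over a window of width $D^{-2/3}$, as described by Eq. (5).

2. *Alkali dopant.* The ground level is $^2T_{1u}$ for all $g$ and $D$. The lowest levels of each angular momentum $J\ge1$ and parity interlace strictly, Eq. (8). For $g>1/2$ and large $D$ they form narrow parity doublets, Eq. (10).

3. *Divalent dopant, spin triplet.* For every $D$, the ground level reverses parity at a finite coupling. This persists with any Coulomb interaction and any linear coupling to the $a_g$ and $h_g$ cage modes, provided the ground level at $V=0$ is even. Without these additions, and for sufficiently large $D$, there is exactly one transition, at a coupling $g_*(D)$. The ground level is $^3T_{1g}$ below it and $^3A_u$ above it, and at $g_*(D)$ there is a stationary ground state with nonzero displacement. As $D\to\infty$, $g_*(D)$ tends to the number $g_*$ of Eqs. (20) and (21).

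We hold the cage fixed and use the orbitals and couplings of Ref. [6]. Energies are in units of $\hbar\omega$. The displacement $\mathbf Q$, in units of $(\hbar/M\omega)^{1/2}$, is denoted by $\mathbf x$, with $r=|\mathbf x|$. Then

$$
H=-\tfrac12\nabla^2+\tfrac12r^2+\mathcal V(\mathbf x),\qquad \mathcal V=DN+vW(\mathbf x),\qquad v=\sqrt{gD}. \tag{1}
$$

Here $N$ counts the electrons in the $t_{1g}$ orbitals $t_x,t_y,t_z$, and $W$ is a real one-electron operator, linear in $\mathbf x$.

For the closed shell, ten electrons occupy $h_u\oplus t_{1g}$. At $\mathbf x=r\hat z$, $W$ couples $h_{z^2}$ to $t_z$ with amplitude $2r$, and $h_\eta,h_\xi$ to $t_x,t_y$ with amplitude $\sqrt3\,r$. For metal dopants, one or two electrons occupy $t_{1u}\oplus t_{1g}$. Writing $\mathbf u$ for the $t_{1u}$ orbitals and summing over spin,

$$
W=\mathbf x\cdot(\mathbf t^\dagger\times\mathbf u)+\text{h.c.} \tag{2}
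$$

In all cases $H$ has discrete spectrum and O(3) symmetry, with $J=0,1,2$ corresponding to $A,T_1,H$. A *sector* is a space of fixed $J$, $J_z$ and parity, and we write $\lambda=J(J+1)$.

A pair of orbitals coupled with amplitude $r$ mixes through an angle $\theta$, with $\tan2\theta=2vr/D$. Its lower energy is $-\epsilon(r)$, where

$$
\epsilon(\epsilon+D)=gDr^2,\qquad gr^2-g^2r^4/D\le\epsilon\le gr^2. \tag{3}
$$

The lowest adiabatic potential $U(r)$ is therefore

- $\frac12r^2-2\epsilon(2r)-4\epsilon(\sqrt3r)$ for the closed shell,
- $\frac12r^2-\epsilon(r)$ for the alkali,
- $\frac12r^2-2\epsilon(r)$ for the divalent dopant.

The static thresholds are $1/40$, $1/2$ and $1/4$. We denote the minimum of $U$ by $U_0$ and its position by $r_0$.

One estimate will be used repeatedly. Let $R(\mathbf x)$ rotate each coupled pair through its mixing angle. It is O(3) covariant. Each angle divided by $r$, and its derivative, are at most $2v/D$, so $|\nabla R|\le C\sqrt{g/D}$ with a numerical constant $C$.

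Define $H_{\rm ad}$ by replacing $\mathcal V$ with $R^T\mathcal VR$ in Eq. (1). It conserves $N$, and its blocks with $N\ge1$ lie above $U_0+D$. The quadratic forms of $H-U_0$ at $R\Psi$ and of $H_{\rm ad}-U_0$ at $\Psi$ differ only by the replacement $\nabla\Psi\to\nabla\Psi+R^T(\nabla R)\Psi$. The triangle inequality and the min–max principle then give, for corresponding levels in any sector,

$$
\left|\sqrt{E-U_0}-\sqrt{E_{\rm ad}-U_0}\right|\le C\sqrt{g/D}. \tag{4}
$$

If $H_{\rm ad}$ has a gap of order one in that sector, the same comparison shows that the lowest eigenvectors agree, up to $R$, as $D\to\infty$.

We begin with the closed shell. The uniqueness theorem of Freericks and Lieb [8] requires an independent mode for every orbital, so it does not apply, but their positivity method does. For $S_z=0$, a state is a matrix function $\Psi(\mathbf x)$ whose rows and columns label five-electron states of each spin. The electronic term acts as $\mathcal V_5\Psi+\Psi\mathcal V_5$, where $\mathcal V_5$ is the five-electron matrix. Ground states can be chosen Hermitian, and their positive and negative parts are again ground states [8].

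By the Feynman–Kac formula, a ground state $\Psi(\mathbf x)$ is a positively weighted average of $T\Psi(\mathbf y)T^\dagger$ over paths from $\mathbf x$ to $\mathbf y$. Here $T$ is the ordered exponential of $-\mathcal V_5$ along the path. If $\Psi\ge0$ and $\Psi(\mathbf x)\xi=0$, then by continuity $\Psi(\mathbf y)T^\dagger\xi=0$ for every path. Paths that dwell at chosen points $\mathbf y_i$ approximate all products of the matrices $e^{-t\mathcal V_5(\mathbf y_i)}$. Thus $\Psi(\mathbf y)$ annihilates a subspace that contains $\xi$ and is invariant under every $\mathcal V_5$.

No proper nonzero subspace is invariant. To see this, consider the complex Lie algebra generated by the one-electron matrices $\mathcal V(\mathbf x)$. It contains $N$, and hence, for each unit vector $\mathbf n$, the part $X$ of $W(\mathbf n)$ that raises $N$, as well as $X^T$. It therefore contains

$$
\tfrac12[[X,X^T],X]-3X=2|t_{\mathbf n}\rangle\langle h_{\mathbf n}|
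$$

and its transpose, where $t_{\mathbf n},h_{\mathbf n}$ are $t_z,h_{z^2}$ rotated to $\mathbf n$. For $\mathbf m\perp\mathbf n$ we have $\langle h_{\mathbf m}|h_{\mathbf n}\rangle=-\frac12$. Further commutators then give $|t_{\mathbf m}\rangle\langle t_{\mathbf n}|$ and $|t_{\mathbf m}\rangle\langle h_{\mathbf n}|$. The $h_{\mathbf n}$ span $h_u$, so all matrices connecting the two manifolds occur. These generate $\mathfrak{sl}(8)$, which acts irreducibly on five-electron states.

A nonzero ground state $\Psi\ge0$ is thus positive definite everywhere. Every Hermitian ground state is then definite, and no two can be orthogonal. The unique ground state overlaps the invariant singlet $e^{-r^2}\mathbf 1$, so it is $^1A_g$.

Near the static threshold, $U=\frac12(1-40g)r^2+68g^2r^4/D+O(r^6/D^2)$. Put $\nu=(17/400D)^{1/3}$, fix $s=(1-40g)/\nu^2$, and rescale $r$ by $\nu^{-1/2}$. The rescaled potentials converge locally uniformly. They are uniformly confining because $U$ is convex in $r^2$. The error allowed by Eq. (4) is $O(\nu^2)$, so each level obeys

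$$
E_n=\nu\,[e_n(s)+o(1)],\qquad D\to\infty, \tag{5}
$$

where $e_n(s)$ are the levels of $-\frac12\nabla^2+\frac12sr^2+r^4$. The exponents are those found for the Rabi model [7].

For an alkali dopant the lowest sheet is doubly degenerate, with electronic angular momentum $\Lambda=\pm1$ about $\mathbf x$. As in a diatomic $\Pi$ state, each branch carries a monopole geometric phase [14]. The absence of such a phase, noted in Ref. [6] for the closed shell, does not extend to this case.

We expand the $t_{1u}$ and $t_{1g}$ components in the vector harmonics $\hat xY$, $r\nabla Y/\sqrt\lambda$ and $\mathbf x\times\nabla Y/\sqrt\lambda$, where $Y=Y_{JJ_z}$. The centrifugal operator is $\lambda$ on the third harmonic. On the first two it is

$$
\begin{pmatrix}\lambda+2&-2\sqrt\lambda\\-2\sqrt\lambda&\lambda\end{pmatrix}\ \ge\ J(J-1). \tag{6}
$$

For $J\ge1$ there is a sector "e" of parity $(-1)^J$ and a sector "f" of the opposite parity. Each has three reduced radial functions. These are the transverse $t_{1u}$ and $t_{1g}$ amplitudes $p$ and $q$, and a longitudinal amplitude $y$, which belongs to $t_{1u}$ in e and to $t_{1g}$ in f. With suitable signs, the energy is

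$$
\begin{aligned}
\text{e}:&\quad \mathcal R_J[p,q]+\mathcal Y_J[y]-2\sqrt\lambda\int yp\,r^{-2}dr,\\
\text{f}:&\quad \mathcal R_J[p,q]+\mathcal Y_J[y]+D\int y^2dr-2\sqrt\lambda\int yq\,r^{-2}dr,
\end{aligned} \tag{7}
$$

where $\mathcal R_J$ and $\mathcal Y_J$ are the quadratic forms of

$$
-\tfrac12\partial_r^2+\frac{\lambda}{2r^2}+\frac{r^2}2+\begin{pmatrix}0&-vr\\-vr&D\end{pmatrix}
\quad\text{and}\quad
-\tfrac12\partial_r^2+\frac{\lambda+2}{2r^2}+\frac{r^2}2 .
$$

For $g>0$ all off-diagonal couplings are negative. The lowest state of each sector is therefore simple and has positive components. Let $E_J^{\rm e}$ and $E_J^{\rm f}$ be the two lowest energies, and $E_J^R$ the lowest eigenvalue of $\mathcal R_J$. Then

$$
E^R_{J-1}<E^{\rm e}_J<E^{\rm f}_J<E^R_J\qquad(J\ge1). \tag{8}
$$

The last inequality holds because $y=0$ is admissible but not optimal.

For the middle one, take the lowest f state and use $y$, $\max(p,q)$ and $\min(p,q)$ as a trial state in e. This preserves $p^2+q^2$, $p'^2+q'^2$ and $pq$. It does not increase $Dq^2$ or the final term, and it removes $D\int y^2dr>0$.

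For the first, use Eq. (6) to lower every centrifugal coefficient to $J(J-1)$. The decrease is strict on $q$. What remains is $\mathcal R_{J-1}$ together with a free oscillator for $y$, whose lowest energy is $J+\frac12\ge E^R_{J-1}$.

Finally, states with $J=0$ are longitudinal and uncoupled, with energies at least $\frac52\ge E_1^R$. The ground level is therefore always $E_1^{\rm e}$, which is $^2T_{1u}$.

To find the splitting, fix $J$ and $g>\frac12$, and let $D\to\infty$. Then $r_0^2=D(g-1/4g)$ and $U_0=-D(2g-1)^2/8g$. A trial state on the lowest sheet shows that all energies in Eq. (8) are $U_0+O(1)$. Since $U-U_0$ is at least a constant times $(r-r_0)^2$, the corresponding states have bounded kinetic energy and bounded $\langle(r-r_0)^2\rangle$. Their weight off the lowest sheet is $O(1/D)$.

To control the origin, we use Agmon's identity [15]. For an eigenstate $\Psi$ and a bounded Lipschitz function $\chi$,

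$$
\langle\chi\Psi,(H-E)\chi\Psi\rangle=\tfrac12\big\||\nabla\chi|\Psi\big\|^2. \tag{9}
$$

Take $\chi=\exp(3r_0/4-r)_+$. Where $\chi\ne1$, $U-E$ is at least a constant times $D$, so $\|\nabla(\chi\Psi)\|$ is bounded. By Hardy's inequality, the region $r<r_0/2$ contributes only $O(e^{-r_0/2})$ to $\langle r^{-2}\rangle$.

Let $\epsilon_0$ and $\theta_0$ be the values at $r_0$. Set $(c,w,\Gamma)=(p,\cos^2\theta_0,\epsilon_0)$ in sector e, and $(c,w,\Gamma)=(q,\sin^2\theta_0,\epsilon_0+D)$ in sector f. Adding $y=\sqrt\lambda\,c/r_0^2\Gamma$ to the lowest state of $\mathcal R_J$ lowers its energy by $[1+o(1)]\lambda w/r_0^4\Gamma$.

Conversely, in the exact state of energy $E<0$, drop $y'^2$ and complete the square in $y$. For sector e this gives

$$
(E_J^R-E)\int(p^2+q^2)\,dr\le\int\frac{\lambda c^2\,dr}{r^4\left[(\lambda+2)/2r^2+r^2/2-E\right]},
$$

and for sector f the bracket contains an extra $D$. The integrand is at most $2c^2/r^2$, so the region near the origin is negligible. The right side is again $[1+o(1)]\lambda w/r_0^4\Gamma$. Subtracting the two shifts, and using $\cos^2\theta_0=(\epsilon_0+D)/(2\epsilon_0+D)$ and Eq. (3), we find

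$$
E_J^{\rm f}-E_J^{\rm e}=\frac{J(J+1)}{g\,r_0^6}\,[1+o(1)]. \tag{10}
$$

This is the counterpart of Van Vleck's $\Lambda$ doubling [16]. By the variational principle, $E^R_{J+1}-E^R_J=[1+o(1)](J+1)/r_0^2$, so the splitting is smaller than the rotational spacing by a factor of order $D^{-2}$.

The doublet carries a large displacement. Since $\mathbf J\cdot\mathbf x=r\Lambda$, the projection theorem gives

$$
|\langle{\rm e}|z|{\rm f}\rangle|=\frac{|J_z|}{\lambda}\int r\,(p_{\rm e}p_{\rm f}+q_{\rm e}q_{\rm f})\,dr .
$$

Both pairs $(p,q)$ have $\mathcal R_J$ energy $E_J^R+o(1)$. The gap of $\mathcal R_J$ is of order one, by the argument for Eq. (4) and the harmonic approximation [17]. Both pairs thus approach its lowest state, and the integral is $r_0[1+o(1)]$. A superposition within the $J=J_z=1$ doublet is displaced by half the static value, and stays so for times short compared with the inverse splitting.

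We now come to the divalent dopant. As in Ref. [6], we restrict attention to the spin triplet. Its fifteen orbital states form $^3T_{1g}$ (twice), $^3A_u$, $^3T_{1u}$ and $^3H_u$. At $g=0$ the ground level is $^3T_{1g}$. At $\mathbf x=r\hat z$ the lowest electronic state is

$$
\phi=(\cos\theta\,u_x+\sin\theta\,t_y)\wedge(\cos\theta\,u_y-\sin\theta\,t_x),
$$

and the next lies $\epsilon(r)$ higher. Extended to all directions by rotation, $\phi$ is real, rotation invariant and odd under inversion. Its radial multiples therefore have symmetry $^3A_u$.

The weights of electronic angular momentum $L=0$ and $L=2$ in $\phi$ are $\frac13\sin^22\theta$ and $\frac16\sin^22\theta$. Hence

$$
m\equiv\langle \mathbf L^2\rangle=2,\qquad \operatorname{Var}\mathbf L^2\le4,\qquad r^2|\partial_r\phi|^2=2(r\theta')^2\le\tfrac18 .
$$

The lowest $^3A_u$ energy $E_A$ is thus at most the lowest eigenvalue $E_0$ of

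$$
S_0=-\tfrac12\partial_r^2+U+\frac{17}{16r^2}. \tag{11}
$$

We next bound all other sectors from below. Let $\mathcal L$ be minus the angular Laplacian. On a sphere of radius $r$, a state with $J\ge1$ has the form $\Psi=\alpha Y\phi+\Psi_\perp$, with $\Psi_\perp$ pointwise orthogonal to $\phi$. Put $\beta=\|\Psi_\perp\|$. With angular gradients,

$$
\mathcal L(Y\phi)=(\lambda+\mathbf L^2)Y\phi-2\nabla Y\cdot\nabla\phi .
$$

The two terms have $\Lambda=0$ and $|\Lambda|=1$, and axial symmetry gives $\langle\nabla_i\phi,\nabla_j\phi\rangle=\frac m2\delta_{ij}$. The component along $Y\phi$ is therefore $\lambda+m$, and the remainder has squared norm $\operatorname{Var}\mathbf L^2+2\lambda m$. The Cauchy–Schwarz inequality for the form of $\mathcal L$, used as in Bazley's method [18], yields

$$
\langle\Psi,\mathcal L\Psi\rangle^{1/2}\ge\sqrt{\lambda+m}\,|\alpha|-\left(\frac{\operatorname{Var}\mathbf L^2+2\lambda m}{\lambda+m}\right)^{1/2}\beta. \tag{12}
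$$

With $m=2$, this gives $\langle\Psi,\mathcal L\Psi\rangle\ge(2|\alpha|-\sqrt3\beta)_+^2$ for every $J\ge1$. The same bound holds in the even $J=0$ sector, where $\alpha=0$. One checks directly that

$$
(2|\alpha|-\sqrt3\beta)_+^2+16\beta^2\ge\tfrac{16}5(|\alpha|^2+\beta^2).
$$

The electronic energy exceeds its lowest value by at least $\epsilon\beta^2$. For $g\ge0.22$ and $D\ge25$, Eq. (3) gives $2r^2\epsilon\ge16$ when $r\ge\frac52$. Replacing $\Psi$ by its norm on each sphere does not increase the radial kinetic energy. Every sector other than $^3A_u$ is therefore bounded below by

$$
S_1=-\tfrac12\partial_r^2+U+\frac{8}{5r^2}\,\mathbf 1_{r>5/2}. \tag{13}
$$

We claim that $S_1>E_0$, so that the ground level is $^3A_u$, whenever

$$
E_0\le U(r)+\frac1{16r^2}\qquad(0<r\le5). \tag{14}
$$

Let $f>0$ be the lowest eigenfunction of $S_0$. Condition (14) gives $f''\ge2f/r^2$, hence $(r^2f'-2rf)'\ge0$ and $rf'/f\ge2$ for $r\le5$. Define

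$$
b(r)=\begin{cases}6/5,&r\le5/2,\\ 10/r^2-2/5,&5/2\le r\le5,\\ 0,&r\ge5.\end{cases}
$$

Expanding $\int[\psi'-(f'/f-b/r)\psi]^2dr\ge0$ and integrating by parts, we obtain

$$
2\langle\psi,(S_1-E_0)\psi\rangle\ge\int\left[rb'+3b-b^2+\tfrac{16}5\mathbf 1_{r>5/2}-\tfrac{17}8\right]\frac{\psi^2}{r^2}\,dr .
$$

On the three intervals the bracket equals $\frac7{200}$, $b-b^2+\frac{11}{40}\ge\frac7{200}$, and $\frac{43}{40}$. This proves the claim.

For $g>\frac14$ we have $r_0^2=D(4g-1/4g)$, $U_0=-D(4g-1)^2/8g$ and $U\le U_0+\frac12(r-r_0)^2$. A cosine trial function on $|r-r_0|<2$ gives $E_0\le U_0+1$ if $r_0\ge7$. Also $U\ge-\frac{25}2(4g-1)$ for $r\le5$. It follows that the ground level is $^3A_u$ whenever

$$
g>\tfrac14\quad\text{and}\quad D\ge\frac{100g}{4g-1}+\frac{8g}{(4g-1)^2}. \tag{15}
$$

The requirements $D\ge25$ and $r_0\ge7$ are implied by Eq. (15).

The neighborhood of the static threshold is covered as well. If $|g-\frac14|\le\delta$, then $U\ge-50\delta$ for $r\le5$. Since $U\le2\delta r^2+O(r^4/D)$, we also have $E_0\le6\sqrt\delta$ for large $D$. Fix any $\delta>0$ with $6\sqrt\delta+50\delta\le1/400$. Then Eq. (14) holds. The bound on $D$ in Eq. (15) decreases with $g$, so for large $D$ the ground level is $^3A_u$ at all $g\ge\frac14-\delta$.

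It remains to treat $g\le\frac14-\delta$. The $N=0$ block of $H_{\rm ad}$ acts on axial vector fields, with $u_x\wedge u_y$ identified with $\hat z$. Its potential is $\frac12r^2-2\epsilon$ on longitudinal fields and $\frac12r^2-\epsilon$ on transverse ones. By Eqs. (3) and (4), the levels of $H$ converge as $D\to\infty$, uniformly in this range of $g$, to $\sqrt{1-4g}$ times those of

$$
K=-\tfrac12\nabla^2+\tfrac12r^2+\sigma^{-1}(r^2-\mathbf x\mathbf x^T),\qquad\sigma=1/g-4. \tag{16}
$$

This is a three-dimensional version of the Renner problem [19].

The field $\mathbf xe^{-r^2/2}$ is the lowest $^3A_u$ state of $K$, with energy $\frac52$ for every $\sigma$. Let $\mathcal E$ be the lowest even $J=1$ level. The last term of $K$ is nonnegative and vanishes only on longitudinal fields. Comparison with the free oscillator therefore shows that, for $g>0$, all levels other than these two exceed $\frac52$.

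The level $\mathcal E$ is simple in its sector and has a positive derivative with respect to $g$. It equals $\frac32$ at $g=0$. As $\sigma\to0$ the field is forced to be longitudinal, with centrifugal coefficient 4 by Eq. (6), so $\mathcal E\to1+\sqrt{17}/2>\frac52$. Hence $\mathcal E$ crosses $\frac52$ exactly once, with nonzero slope, at some $g_*<\frac14$. We take $\delta<\frac14-g_*$.

For large $D$, then, only the lowest $^3T_{1g}$ and $^3A_u$ levels compete, and they can cross only near $g_*$. Each is concave in $\sqrt g$, being a minimum of affine functions. When concave functions converge to a smooth limit, their one-sided derivatives converge locally uniformly. The difference of the two levels is thus strictly monotone near $g_*$. It has exactly one zero $g_*(D)$, and $g_*(D)\to g_*$.

At this coupling the two eigenvectors converge to those of $K$, after rescaling, with $\langle r^2\rangle$ bounded. The longitudinal amplitude of the $J=1$ state is positive, for the same reason as in Eq. (7). Therefore $\langle A_u|z|T_{1g},z\rangle$ has a nonzero limit, and

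$$
\left(|A_u\rangle+|T_{1g},z\rangle\right)/\sqrt2 \tag{17}
$$

is a stationary ground state with $\langle Q_z\rangle\ne0$, of the order of the zero-point amplitude.

By symmetry, the dipole operator is $Ze\mathbf Q+p_0\nabla W$, where $Ze$ is the ionic charge and $p_0$ a reduced matrix element. The mean force $-\langle\mathbf x+v\nabla W\rangle$ vanishes in a stationary state. The dipole moment of the state (17) is therefore $(Ze-p_0k/V)\langle\mathbf Q\rangle$, which is nonzero unless the cage screens the ion perfectly.

We now compute $g_*$. Let $\mathbf F$ be the even $J=1$, $J_z=0$ solution of $K\mathbf F=\frac52\mathbf F$. It is smooth and rapidly decreasing. Put $G=\mathbf x\cdot\mathbf F\ne0$ and $A=-\frac12\nabla^2+\frac12r^2-\frac52$. The scalar product of the eigenvalue equation with $\mathbf x$ gives $\nabla\cdot\mathbf F=-AG$. Its divergence then gives

$$
\left[\sigma(A^2-1)+r^2A+r\partial_r+1\right]G=0. \tag{18}
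$$

Expand $G$ in the functions $G_n=zL_n^{3/2}(r^2)e^{-r^2/2}$, which satisfy $AG_n=2nG_n$ and

$$
\begin{aligned}
r^2G_n&=(2n+\tfrac52)G_n-(n+1)G_{n+1}-(n+\tfrac32)G_{n-1},\\
r\partial_rG_n&=-\tfrac32G_n+(n+1)G_{n+1}-(n+\tfrac32)G_{n-1}.
\end{aligned}
$$

Write the coefficient of $G_n$ as $\zeta_n/[(2n-1)(2n+1)(2n+3)]$. Then $\zeta_n\to0$, and Eq. (18) becomes

$$
\begin{gathered}
B_n\zeta_n=2n(2n+3)\zeta_{n-1}+(2n-1)(2n+3)\zeta_{n+1},\\
B_n=2\sigma(4n^2-1)+8n^2+10n-1 .
\end{gathered} \tag{19}
$$

For $n\ge1$, the two coefficients on the right are positive and their sum is less than $B_n$. With $\zeta_0>0$, the maximum principle gives $0<\tau_n<1$ for the ratios $\tau_n=\zeta_n/\zeta_{n-1}$. The equation for $n=0$ reads $1+2\sigma=3\tau_1$, that is,

$$
1+2\sigma=\cfrac{30}{6\sigma+17-\cfrac{140}{30\sigma+51-\cfrac{1134}{70\sigma+101-\cfrac{3960}{126\sigma+167-77\tau_5}}}}. \tag{20}
$$

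The right side decreases with $\sigma$ and increases with $\tau_5$. At $\sigma=0.396$, $\tau_5=0$, it exceeds $1.794$, while the left side is $1.792$. At $\sigma=0.400$, $\tau_5=1$, it is less than $1.798$, while the left side is $1.800$. Thus $0.396<\sigma<0.400$, and $g_*=1/(4+\sigma)$ satisfies

$$
0.2272<g_*<0.2275. \tag{21}
$$

The quantum transition occurs while the adiabatic potential still has its only minimum at the center. It remains 9% below the static threshold even in the limit of infinite mass.

Table I applies these results to the parameters fitted in Ref. [6]. The Hamiltonian for Ca is not written out there. With the tabulated $V$, $k$ and $\Delta$, our two-electron potential has its minimum at 0.82 Å, against the tabulated 0.83 Å. For Ca@C$_{60}$, Eq. (15) requires $D\ge47$, and the actual value is 67. Its lowest triplet level in this model is therefore $^3A_u$, although the undistorted term is $^3T_{1g}$. For Na@C$_{60}$, the leading term of Eq. (10) gives a splitting of about $10^{-9}$ eV, compared with a rotational spacing of 0.16 meV.

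**TABLE I.** Quantum parameters and exact ground-level symmetries of Eq. (1), using the fits of Ref. [6]. The entry for Ca refers to the spin triplet.

| Dopant | $g$ | Static $g_c$ | $\hbar\omega$ (meV) | $D$ | Ground level |
|---|---|---|---|---|---|
| Na$^+$ | 0.03 | 1/40 | 32 | 86 | $^1A_g$ |
| Na | 3.73 | 1/2 | 17 | 58 | $^2T_{1u}$ |
| Ca | 0.58 | 1/4 | 19 | 67 | $^3A_u$ |

Finally, we show that the parity reversal survives electron correlation and Jahn–Teller coupling, at every mass. Replace $DN$ by an operator $\mathcal V_c$ consisting of

- an arbitrary real $I_h$-invariant electronic Hamiltonian on the fifteen triplet states,
- finitely many harmonic $a_g$ and $h_g$ cage modes,
- arbitrary linear one-electron couplings to those modes.

The O(3) symmetry remains exact. This is because $A$, $T_1$ and $H$ are the inequivalent restrictions of $L=0,1,2$, and each occurs once in $T_1\otimes T_1$. We now let $\mathbf L$ include the angular momentum of the cage modes.

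Put $\xi=vr$, so that $\mathcal V=\mathcal V_c+\xi W(\hat x)$. The lowest eigenvalue of $W(\hat x)$ is $-2$ and is simple. As $\xi\to\infty$, the levels of $\mathcal V+2\xi$ increase to those of $\mathcal V_c$ projected on that eigenvector, which describes displaced oscillators. For large $\xi$, $\mathcal V$ therefore has a simple ground state $\phi$, with energy $e(\xi)$, a gap bounded below, and the same symmetry as before.

Two bounds on $\phi$ are needed. First, $W+2$ is nonnegative and conserves the number of cage quanta. The eigenvalue equation then gives $\|\phi_n\|\le\frac14(\|\phi_{n-1}\|+\|\phi_{n+1}\|)$ for the components with $n$ quanta, for all large $n$ and uniformly in $\xi$. These components decay geometrically, so $m$ and $\operatorname{Var}\mathbf L^2$ are bounded.

Second, $e+2\xi$ is concave, increasing and bounded, so its derivative $\langle W+2\rangle_\phi$ is $o(1/\xi)$. Let $\dot\phi=\partial_\xi\phi$ and $I=\langle\dot\phi,(\mathcal V-e)\dot\phi\rangle=-\langle\dot\phi,(W+2)\phi\rangle$. The gap bounds both $\|\dot\phi\|^2$ and $\xi\langle\dot\phi,(W+2)\dot\phi\rangle$ by a constant times $I$. The Cauchy–Schwarz inequality then gives $I=o(\xi^{-2})$, so $r\|\partial_r\phi\|\to0$.

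Now take $v$ large and $r\ge v/2$. In any sector other than $^3A_u$, Eq. (12) and the gap give an effective centrifugal coefficient of at least $m+\frac32$. For radial multiples of $\phi$ it is at most $m+\frac12$. Replacing a state supported in this region by its norm on each sphere times $\phi$ thus lowers the energy by at least $\langle1/2r^2\rangle$.

Suppose that a state $\Psi$ in another sector were a ground state. The lowest potential is $\frac12(r-2v)^2-2v^2+O(1)$, so the weight of $\Psi$ outside $v<r<3v$ is $O(v^{-2})$. Let $\chi$ rise linearly from 0 at $r=v/2$ to 1 at $r=v$. By Eq. (9), this cutoff costs energy $O(v^{-4})$. The replacement then gains at least a constant times $v^{-2}$, a contradiction.

The ground level is therefore $^3A_u$ for large $v$. If it is even at $v=0$, the lowest even and odd energies must cross, since both are continuous in $v$. This completes the proof of the third result.

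We conclude that the static threshold has three different quantum counterparts. A closed shell passes through a smooth crossover, an alkali dopant develops parity doublets, and a divalent dopant undergoes a sharp reversal of parity at a critical coupling of its own. We have proved that this reversal is unique only for Eq. (1) and sufficiently large $D$, with no explicit bound on $D$. The closed-shell and alkali results omit the cage modes, and icosahedral warping is omitted throughout.

---

[1] D. S. Bethune *et al.*, Nature **366**, 123 (1993).

[2] J. Cioslowski and E. D. Fleischmann, J. Chem. Phys. **94**, 3730 (1991).

[3] L. S. Wang *et al.*, Chem. Phys. Lett. **207**, 354 (1993).

[4] Y. S. Li and D. Tománek, Chem. Phys. Lett. **221**, 453 (1994).

[5] D. P. Clougherty, "Ferroelectricity in (K@C$_{60}$)$_n$," arXiv:cond-mat/0212525.

[6] D. P. Clougherty and F. G. Anderson, Phys. Rev. Lett. **80**, 3735 (1998); arXiv:cond-mat/9709186.

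[7] M.-J. Hwang, R. Puebla, and M. B. Plenio, Phys. Rev. Lett. **115**, 180404 (2015).

[8] J. K. Freericks and E. H. Lieb, Phys. Rev. B **51**, 2812 (1995), Sec. III.

[9] F. S. Ham, Phys. Rev. Lett. **58**, 725 (1987).

[10] N. Iwahara, arXiv:2610.38190. The first inequality in our Eq. (8) rests on a similar comparison of centrifugal energies.

[11] C. P. Moate *et al.*, Phys. Rev. Lett. **77**, 4362 (1996); P. De Los Rios, N. Manini, and E. Tosatti, Phys. Rev. B **54**, 7157 (1996).

[12] H. Koizumi and I. B. Bersuker, Phys. Rev. Lett. **83**, 3009 (1999).

[13] F. S. Ham, Phys. Rev. B **8**, 2926 (1973); Y. Kayanuma and Y. Toyozawa, J. Phys. Soc. Jpn. **40**, 355 (1976).

[14] J. Moody, A. Shapere, and F. Wilczek, Phys. Rev. Lett. **56**, 893 (1986).

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[16] J. H. Van Vleck, Phys. Rev. **33**, 467 (1929).

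[17] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983). At a nondegenerate minimum, the low levels converge to those of the harmonic well.

[18] N. W. Bazley, Proc. Natl. Acad. Sci. USA **45**, 850 (1959).

[19] R. Renner, Z. Phys. **92**, 172 (1934).
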